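\documentclass[11pt]{article}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{prob}[thm]{Problem}

\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\A{{\cal A}}
\def\OO{{\cal O}}
\def\cc{{\mathfrak c}}
\def\mm{{\mathfrak m}}
\def\eps{{\varepsilon}}
\def\lt{\mathop{\rm lt}\nolimits}
\def\qed{\hfill$\square$\bigskip}
\def\pf{{\noindent{\bf Proof \hspace{2mm}}}}

\begin{document}

\title{Scalar multiplications on ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how far a real vector lattice is determined by its underlying
lattice-ordered group, and answer two questions of Conrad in the negative.
The field $\R(x)$ and the ring $\R[x,x^{-1}]$ turn out to be isomorphic as
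ordered groups, although their real dimensions differ. We determine which
lexicographic sums of copies of $\R$ have an essentially unique scalar
multiplication, and prove that the groups underlying vector lattices do
not form a torsion class. The main tool is a theorem, free of cardinality
hypotheses, that fields of algebraic Hahn series in characteristic zero
have valuation bases over $\Q$.
\end{abstract}

\section{Introduction}\label{intro}

A {\it scalar multiplication} on an abelian lattice-ordered group
($\ell$-group) $G$ is a real vector space structure, with the given
addition, in which $r\cdot g\geqslant 0$ whenever $r\geqslant 0$ and
$g\geqslant 0$. An $\ell$-group with a chosen scalar multiplication is a
{\it vector lattice}. Two scalar multiplications $\cdot$ and $*$ are
{\it conjugate} if some $\ell$-automorphism $\alpha$ of $G$ satisfies
$\alpha(r\cdot g)=r*\alpha(g)$, that is, if the two vector lattices are
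isomorphic. All groups in this paper are abelian, and ``ordered'' means
totally ordered.

An archimedean $\ell$-group has at most one scalar multiplication, since
$r\cdot g$ is trapped between rational multiples of $g$. The lexicographic
plane already has many, but they are all conjugate. More generally, an
ordered real vector space of countable dimension is a lexicographic sum
of lines \cite{Er}, \cite{Br}, so any two scalar multiplications of
countable dimension on an ordered group are conjugate. Conrad \cite{Co}
made a systematic study of changes of scalar multiplication in 1975.
The following two questions are his.

\medskip
\noindent (A) Are any two scalar multiplications on an $\ell$-group
conjugate?

\noindent (B) Do the $\ell$-groups which admit a scalar multiplication
form a torsion class?
\medskip

\noindent A {\it torsion class}, in the sense of Martinez \cite{Ma}, is a
class closed under convex $\ell$-subgroups, $\ell$-homomorphic images, and
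joins of convex $\ell$-subgroups. The questions are Problems 29 and 28 of
the Black Swamp Problem Book, and are listed as open Problems 1.38 and
1.33 by Bludov, Glass, Kopytov and Medvedev \cite{BGKM}. (In that list (A)
asks for a continuous conjugating map. In our examples there is no
conjugating map at all.)

We shall show that the answer to both questions is no. For (A), the
failure occurs in very familiar ordered groups. Order $\R(x)$ so that $x$
is a positive infinitesimal, and let $\cc$ be the cardinality of $\R$.

\begin{thm}\label{main}
$(1)$ The ordered additive groups of $\R(x)$ and $\R[x,x^{-1}]$ are
isomorphic. Their real dimensions are $\cc$ and $\aleph_0$ respectively.\\
$(2)$ The ordered group $\R[x]$ has a scalar multiplication of dimension
$\kappa$ for each cardinal $\aleph_0\leqslant\kappa\leqslant\cc$. Its scalar
multiplications fall into exactly $2^{\cc}$ conjugacy classes.
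\end{thm}

This is deduced in \S\ref{rational} from a result about series. Let $F$ be
a field of characteristic zero and $\Gamma$ an ordered group. The Hahn
field $F((\Gamma))$ consists of the series $f=\sum a_\gamma x^\gamma$ with
well-ordered support. The {\it value} $v(f)$ is the least element of the
support, with $v(0)=\infty$, and the {\it leading term} of $f\neq0$ is
$\lt(f)=a_{v(f)}x^{v(f)}$. Let $F[\Gamma]$ be the ring of finite series,
$F(\Gamma)$ its field of fractions, and $\A(F,\Gamma)$ the field of those
series which are algebraic over $F(\Gamma)$. A set of series is
{\it truncation closed} if along with $f$ it contains each
$f|_\gamma=\sum_{\delta<\gamma}a_\delta x^\delta$. Both $F(\Gamma)$ and
$\A(F,\Gamma)$ have this property (theorem \ref{trunc}).

\begin{thm}\label{series}
Let $F$ be any field of characteristic zero and $\Gamma$ any ordered
group.\\
$(1)$ If $L$ is a truncation closed field with
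$F(\Gamma)\subset L\subset\A(F,\Gamma)$, there is an isomorphism of
additive groups $L\to F[\Gamma]$ which preserves leading terms.\\
$(2)$ Let $\mm=\{f\in\A(F,\Gamma) : v(f)>0\}$. There is an isomorphism $e$
from the additive group $\mm$ to the multiplicative group $1+\mm$ such that
$\lt(e(f)-1)=\lt(f)$ for all $f\neq0$.
\end{thm}

The closest earlier work is that of F.-V.~Kuhlmann, S.~Kuhlmann and Lee
\cite{KKL}. They constructed valuation bases for such additive and
multiplicative groups, and hence isomorphisms of this kind, for real
closed or algebraically closed $F$, assuming that $\Gamma$ is countable
and $F$ has transcendence degree at most $\aleph_1$. In particular, theorem
\ref{main}(1) can be read off from their work if one assumes the continuum
hypothesis, though we have not seen the connection with question (A)
pointed out. Theorem \ref{series} removes both cardinality restrictions,
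and all our results are theorems of ZFC. A chain of countable subfields
cannot exhaust a field of cardinality greater than $\aleph_1$. We work
instead with all the finite subsets of a transcendence basis at once, and
separate their contributions by mixed partial derivatives. The background
is collected in \S\ref{background} and the proof occupies \S\ref{bases}.

An {\it exponential} on an ordered field is an isomorphism from its ordered
additive group to its ordered group of positive elements. F.-V.~Kuhlmann,
S.~Kuhlmann and Shelah \cite{KKS} proved that $\R((\Gamma))$ has none when
$\Gamma\neq0$. Because uncountable $\Gamma$ are allowed in theorem
\ref{series}, we can show that algebraic series behave differently.

\begin{cor}\label{exp}
There is a non-trivial divisible ordered group $\Gamma$ for which
$\A(\R,\Gamma)$ has an exponential.
\end{cor}

For an ordered set $\Lambda$, the {\it Hahn sum} $\Sigma(\Lambda)$ is the
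group of finitely supported functions $\Lambda\to\R$. A function is
positive if it is positive at the least point of its support. Thus
$\R[x]=\Sigma(\N)$. In \S\ref{hahn} we show that this example accounts for
every failure of uniqueness among Hahn sums.

\begin{thm}\label{sums}
In order that all scalar multiplications on $\Sigma(\Lambda)$ be
conjugate, it is necessary and sufficient that $\Lambda$ contain no
infinite strictly increasing sequence.
\end{thm}

Sufficiency is elementary, and we claim no novelty for it; positive results
of this type go back to \cite{Co}. In the final section we turn to orders
which are not total. There even countable dimension does not rescue (A),
and (B) fails as well.

\begin{thm}\label{lattices}
$(1)$ There are two vector lattices of countable dimension which are
isomorphic as $\ell$-groups but not as vector lattices.\\
$(2)$ There is an $\ell$-group $G=A+B$, with $A$ and $B$ convex
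$\ell$-subgroups, such that $A$ and $B$ admit scalar multiplications but
$G$ does not.
\end{thm}

Some natural matters are left undecided by these results.

\begin{prob}
{\rm Characterize the ordered real vector spaces which are determined, up to
isomorphism, by their ordered groups. Is the space of convergent real
power series one of them?}
\end{prob}

The subgroups in our proof of theorem \ref{lattices}(2) are not finitely
generated as convex $\ell$-subgroups.

\begin{ques}
{\rm Can $A$ and $B$ each be generated, as a convex $\ell$-subgroup, by a
single element?}
\end{ques}

\section{Ordered groups and valuation bases}\label{background}

The facts in this section are standard, and we prove those whose proofs
are short. In a Hahn sum we write $e_\lambda$ for the characteristic
function of $\lambda$. As for series, $v(f)$ is the least point $\lambda$ of
the support of $f$, and $\lt(f)=f(\lambda)e_\lambda$. Note that for $f\neq0$,
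$$v(f)<v(g)\quad\Longleftrightarrow\quad n|g|<|f|\ \mbox{ for all }n\in\N.
\eqno(2.1)$$

\begin{lemma}\label{sandwich}
Let $*$ be a scalar multiplication on an $\ell$-group $G$.\\
$(1)$ If $g\geqslant0$ and $p\leqslant r\leqslant q$ with $p,q$ rational,
then $pg\leqslant r*g\leqslant qg$.\\
$(2)$ Every convex $\ell$-subgroup of $G$ is a real subspace.\\
$(3)$ If $G$ is a Hahn sum, then $\lt(r*g)=r\lt(g)$ for $r\neq0$, $g\neq0$.
\end{lemma}

\pf The group $G$ is torsion-free, so the action of $\Q$ is determined by
the addition. Part (1) says that $(r-p)*g$ and $(q-r)*g$ are non-negative.
For (2), write $g=g^+-g^-$ and apply (1) with $p,q$ integers. For (3), take
$g$ and $r$ positive and let $p$ and $q$ tend to $r$. \qed

By part (2), the class in question (B) is closed under convex
$\ell$-subgroups and $\ell$-homomorphic images. Only joins are in doubt.

Until the end of \S\ref{bases}, subspaces, spans and linear maps are taken
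over $\Q$. A family of non-zero elements of $F((\Gamma))$ is {\it valuation
independent} if its leading terms are linearly independent. Equivalently,
for each $\gamma$, every non-trivial linear combination of its members of
value $\gamma$ again has value $\gamma$. A {\it valuation basis} of a
subspace $V$ is a valuation independent family which spans $V$.

\begin{lemma}\label{iso}
If $V\subset F((\Gamma))$ has a valuation basis, there is an isomorphism,
preserving leading terms, from $V$ onto the span of the leading terms of
its elements.
\end{lemma}

\pf Define a linear map $\psi$ by $\psi(b)=\lt(b)$ on the basis. Let
$f=\sum q_ib_i$ with all $q_i\neq0$, and put $\gamma=\min v(b_i)$. The sum of
the $q_i\lt(b_i)$ with $v(b_i)=\gamma$ is non-zero, so it is the leading term
of both $f$ and $\psi(f)$. Hence $\psi$ is injective, and its image contains
every $\lt(f)$. \qed

When $F=\R$ the sign of a series is that of its leading coefficient, so
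such an isomorphism preserves order. The next lemma contains Brown's
theorem \cite{Br} in our setting. It is the analogue of Kulikov's criterion
for direct sums of cyclic groups \cite{Fu}.

\begin{lemma}\label{chain}
Suppose that $V\subset F((\Gamma))$ is the union of subspaces
$0=V_0\subset V_1\subset\ldots$, on each of which $v$ takes finitely many
values. Then $V$ has a valuation basis. In particular this holds if $V$ is
countable, or if $V\subset\R[x]$.
\end{lemma}

\pf Extend a valuation basis of $V_{n-1}$ to a maximal valuation independent
subset $B$ of $V_n$. If $B$ does not span $V_n$, choose $f\in V_n$ outside its
span with $v(f)$ as large as possible. By maximality, $\lt(f)$ is a
combination of the leading terms of members of $B$ of value $v(f)$.
Subtracting the corresponding combination from $f$ raises its value, a
contradiction. The union of the bases so obtained is a valuation basis of
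$V$.

For countable $V$, use finite-dimensional subspaces, noting that elements
of distinct values are linearly independent. For $V\subset\R[x]$, use the
polynomials in $V$ of degree less than $n$. \qed

\begin{thm}{\rm (Mourgues-Ressayre \cite{MR}; see also \cite{vdD})}
\label{trunc}
If $F$ has characteristic zero, the fields $F(\Gamma)$ and $\A(F,\Gamma)$ are
truncation closed. \qed
\end{thm}

Here $\A(F,\Gamma)$ is the henselization of $F(\Gamma)$. Theorems \ref{main}
and \ref{sums} use only the case $\Gamma=\Z$, where the assertion is obvious
because truncations are Laurent polynomials. Observe also that, supports
being well-ordered, the part of $f$ supported on any initial segment of
$\Gamma$ is either $f$ itself or some $f|_\gamma$.

Finally, by Neumann's lemma \cite{Ne}, the usual power series define
mutually inverse isomorphisms $\exp$ and $\log$ between the additive group
of series $\eps$ with $v(\eps)>0$ and the multiplicative group of the series
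$1+\eps$. Each exponent occurs in only finitely many powers of $\eps$, and
$\lt(\log(1+\eps))=\lt(\eps)$ for $\eps\neq0$.

\section{Valuation bases and algebraic series}\label{bases}

\subsection{A criterion}

The following proposition assembles a valuation basis from countable
pieces. There is no restriction on the size of the set $T$.

\begin{prop}\label{criterion}
Let $T$ be a set. Suppose that for each finite $S\subset T$ we are given a
countable subspace $V_S$ of $F((\Gamma))$ and a linear map
$D_S\colon F((\Gamma))\to F((\Gamma))$. Write $V_S^-$ for the sum of the
$V_{S'}$ with $S'\subsetneq S$, and assume that:\\
$(1)$ $V_S^-\subset V_S$;\\
$(2)$ $v(D_Sf)\geqslant v(f)$ for all $f$;\\
$(3)$ $D_SV_{S'}=0$ unless $S\subset S'$;\\
$(4)$ for each $f\in V_S$ there is $g\in V_S^-$ with
$v(f-g)\geqslant v(D_Sf)$.\\
Then $V=\sum_SV_S$ has a valuation basis.
\end{prop}

\pf By lemma \ref{chain}, the countable space $D_SV_S$ has a valuation basis
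$C_S$. For $c\in C_S$ choose $f\in V_S$ with $D_Sf=c$, take $g$ as in (4), and
set $b=f-g\in V_S$. Then $D_Sb=c$ by (3), and $v(b)=v(c)$ by (2) and (4). Let
$B_S$ be the family of these elements $b$, and $B$ the disjoint union of
the $B_S$.

Any element of $V_S$ is congruent, modulo the span of $B_S$, to some
$f\in V_S$ with $D_Sf=0$. By (4), such an $f$ lies in $V_S^-$. Induction on
$|S|$, starting from $V_\emptyset^-=0$, shows that $B$ spans $V$.

Now let $f$ be a non-trivial combination of members of $B$, all of the same
value $\gamma$. Among the finitely many $S$ for which $B_S$ contributes to
$f$, choose one which is maximal under inclusion. By (3), $D_S$ kills all the
other contributions. Therefore $D_Sf$ is a non-trivial combination of
members of $C_S$ of value $\gamma$, and so has value $\gamma$. By (2),
$\gamma\leqslant v(f)\leqslant v(D_Sf)=\gamma$. Thus $B$ is valuation
independent. \qed

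\subsection{Separation of variables}

Fix a field $L$ as in theorem \ref{series}(1). Choose a transcendence basis
$T_1$ of $F$ over $\Q$ and a subset $E\subset\Gamma$ which is a basis of
$\Gamma\otimes\Q$. Then
$$T=T_1\cup\{x^\eta : \eta\in E\}$$
is a transcendence basis of $F(\Gamma)$ over $\Q$, and hence of $L$. To each
$t\in T$ we attach a derivation $\partial_t$ of $F((\Gamma))$. If $t\in T_1$,
extend $t\,\partial/\partial t$ from $\Q(T_1)$ to its algebraic extension $F$,
and apply it to each coefficient of a series. If $t=x^\eta$, let
$\gamma_\eta\in\Q$ be the $\eta$-coordinate of $\gamma$ and put
$$\partial_t\sum a_\gamma x^\gamma=\sum\gamma_\eta a_\gamma x^\gamma .$$
These derivations commute with each other, and on $\Q(T)$ each
$\partial_t$ is $t\,\partial/\partial t$. They act term by term, sending
$Fx^\gamma$ into itself. Consequently they do not lower values, they commute
with truncation, and $\partial_t\log u=(\partial_tu)/u$ when $v(u-1)>0$.

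For finite $S\subset T$ define
$$D_S=\prod_{t\in S}\partial_t,\qquad
L_S=\{f\in L : f\mbox{ is algebraic over }\Q(S)\},$$
where $D_\emptyset$ is the identity. The fields $L_S$ are countable and their
union is $L$. We abbreviate $S\setminus\{t\}$ to $S-t$.

\begin{lemma}\label{constants}
An element $f\in L$ lies in $L_S$ if and only if $\partial_tf=0$ for all
$t\in T\setminus S$. Hence $L_S$ contains the truncations and the leading
terms of its elements.
\end{lemma}

\pf In characteristic zero, a derivation which vanishes on $\Q(S)$ vanishes
on all elements algebraic over it. Conversely, let
$X^n+c_1X^{n-1}+\ldots+c_n$ be the minimal polynomial of $f$ over $\Q(T)$.
If $\partial_tf=0$, then $\sum(\partial_tc_i)f^{n-i}=0$. By minimality every
$\partial_tc_i$ is zero, so the $c_i$ do not involve $t$. This proves the
first assertion.

The truncations and leading term of an element $f\in L_S$ belong to $L$, and
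are killed by every $\partial_t$ which kills $f$. The second assertion
follows. \qed

A smooth function on a box whose mixed derivative in all its variables
vanishes is a sum of functions of fewer variables. We need the
corresponding statement inside $L$. Let $U_S$ be the multiplicative group
$\{u\in L_S : v(u-1)>0\}$.

\begin{lemma}\label{separate}
Let $S\subset T$ be finite and non-empty.\\
$(1)$ If $h\in L_S$ and $D_Sh=0$, then $h\in\sum_{t\in S}L_{S-t}$.\\
$(2)$ If $h\in U_S$ and $D_S\log h=0$, then $h^n\in\prod_{t\in S}U_{S-t}$ for
some $n\geqslant1$.
\end{lemma}

\pf We may assume $h\neq0$. Write $S=\{t_1,\ldots,t_m\}$ and let $P$ be the
monic minimal polynomial of $h$ over $\Q(S)$. Choose $q\in\Q^m$ at which the
denominators of the coefficients of $P$ do not vanish, and at which its
discriminant and constant coefficient are non-zero. By the implicit
function theorem there is a germ $H(z_1,\ldots,z_m)$ of a holomorphic
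function at $q$ with $P(z,H(z))=0$ and $H(q)\neq0$. As $P$ is irreducible,
$t_i\mapsto z_i$, $h\mapsto H$ defines an isomorphism from
$\Q(S,h)\subset L_S$ to the field of meromorphic germs $K=\Q(z,H)$.
Derivations extend uniquely to algebraic extensions, so $\partial_{t_i}$
preserves $\Q(S,h)$ and corresponds to $z_i\,\partial/\partial z_i$.

For a holomorphic germ $\Phi$ at $q$ and $I\subset\{1,\ldots,m\}$, let
$\Phi_I$ be obtained by setting $z_i=q_i$ for all $i\in I$. The sum
$\sum_I(-1)^{|I|}\Phi_I$ consists of those terms of the Taylor series of
$\Phi$ which involve every one of the $z_i-q_i$. Thus
$$\frac{\partial^m\Phi}{\partial z_1\cdots\partial z_m}=0
\quad\Longrightarrow\quad
\Phi=\sum_{I\neq\emptyset}(-1)^{|I|+1}\Phi_I. \eqno(3.1)$$
Making the same substitution in the monic polynomial $P$ shows that $H_I$ is
algebraic over $\Q(z_j : j\notin I)$. Let $N$ be a finite Galois extension of
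$K$, of degree $n$ say, which contains all the $H_I$. The conjugates of $H_I$
over $K$ are also algebraic over $\Q(z_j : j\notin I)$. It follows that the
trace and the norm of $H_I$ from $N$ to $K$ correspond to elements of
$L_{S-t_i}$, for any $i\in I$.

(1) Apply (3.1) to $\Phi=H$ and take traces. This expresses $nh$, and hence
$h$, in the required form.

(2) The hypothesis is the identity
$\partial_{t_2}\cdots\partial_{t_m}((\partial_{t_1}h)/h)=0$ in $\Q(S,h)$. So
(3.1) applies to a branch of $\log H$, and exhibits $H$ as a product of the
non-zero germs $H_I^{\pm1}$ with $I\neq\emptyset$. Taking norms gives
$h^n=\prod_{t\in S}w_t$ with $0\neq w_t\in L_{S-t}$. Leading terms are
multiplicative and $\lt(h)=1$, so $h^n=\prod_t(w_t/\lt(w_t))$. By lemma
\ref{constants}, $w_t/\lt(w_t)\in U_{S-t}$. \qed

\noindent{\bf Proof of theorem \ref{series}(1)\ }
We apply proposition \ref{criterion} with $V_S=L_S$. Conditions (1) and (2)
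are clear. If $t\in S\setminus S'$, then $\partial_t$ kills $L_{S'}$, which
gives (3). For $S=\emptyset$, condition (4) holds with $g=0$.

Suppose $S\neq\emptyset$ and $f\in L_S$. Put $\gamma=v(D_Sf)$ and $g=f|_\gamma$,
with $g=f$ if $\gamma=\infty$. Then $v(f-g)\geqslant\gamma$, and $g\in L_S$ by
lemma \ref{constants}. Moreover $D_Sg=(D_Sf)|_\gamma=0$, so $g\in V_S^-$ by
lemma \ref{separate}(1). This verifies (4).

Hence $L$ has a valuation basis. Its leading terms span $F[\Gamma]$, and
lemma \ref{iso} provides the isomorphism. \qed

\subsection{An application to exponentials}

This subsection is not needed for Conrad's questions.\\

\noindent{\bf Proof of theorem \ref{series}(2)\ }
Take $L=\A(F,\Gamma)$ and $V_S=\log U_S$. For $u\in U_S$ the root
$\exp(\frac1n\log u)$ is algebraic over $\Q(S)$, so it lies in $U_S$. Thus $V_S$
is a countable subspace, and the sum of the $V_S$ is $V=\log(1+\mm)$.
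Conditions (1)--(3) of proposition \ref{criterion} hold as before, and so
does (4) for $S=\emptyset$.

Let $S\neq\emptyset$, $u\in U_S$ and $\gamma=v(D_S\log u)$. If $\gamma=\infty$,
then $\log u\in V_S^-$ by lemma \ref{separate}(2). Otherwise $\gamma>0$, and we
consider the convex subgroup
$$\Delta=\{\delta\in\Gamma : n|\delta|<\gamma\mbox{ for all }n\in\N\}.$$
Call a series {\it small} if its value exceeds every element of $\Delta$.
All sufficiently high powers of a small series have value at least
$\gamma$.

Let $u_0$ be the part of $u$ supported in $\Delta$. By lemma \ref{constants},
$u_0\in U_S$, and $u=u_0(1+\eps)$ with $\eps\in L_S$ small. Now $\log u_0$ is
supported in $\Delta$, while $\log(1+\eps)$ and $D_S\log u$ are small. Hence
$D_S\log u_0=0$, and $\log u_0\in V_S^-$ by lemma \ref{separate}(2).

A long enough partial sum of the series for $\log(1+\eps)$ is a small element
$f\in L_S$ with $v(\log(1+\eps)-f)\geqslant\gamma$. Then
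$v(D_Sf)\geqslant\gamma$, so by the proof of part (1) there are
$f_t\in L_{S-t}$ with $v(f-\sum_{t\in S}f_t)\geqslant\gamma$. Delete from each
$f_t$ the terms whose exponents do not exceed all of $\Delta$. The deleted
parts add up to zero, since $\sum f_t$ is small. By lemma \ref{constants} we
may therefore assume that each $f_t$ is small. A long enough partial sum of
the series for $\exp f_t$ is then an element $u_t\in U_{S-t}$ with
$$v(\log u_t-f_t)=v(u_t\exp(-f_t)-1)\geqslant\gamma .$$
The element $g=\log u_0+\sum_t\log u_t$ of $V_S^-$ satisfies
$v(\log u-g)\geqslant\gamma$, which proves (4).

So $V$ has a valuation basis. Its leading terms are all the non-zero
$ax^\gamma$ with $\gamma>0$. By lemma \ref{iso} and part (1), both $V$ and $\mm$
are isomorphic to the span of these terms, by maps preserving leading
terms. Let $e$ be the resulting isomorphism $\mm\to V$ followed by $\exp$.
\qed

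\noindent{\bf Proof of corollary \ref{exp}\ }
For an ordered set $\Lambda$, let $\Psi(\Lambda)$ be the ordered set of
negative elements of $\Sigma(\Lambda)$. An embedding of ordered sets induces
an embedding of their images under $\Psi$. Since supports are finite, $\Psi$
commutes with direct limits. Embed a point $\Lambda_0$ in $\Psi(\Lambda_0)$, and
let $\Lambda$ be the limit of the induced sequence
$\Lambda_0\to\Psi(\Lambda_0)\to\Psi^2(\Lambda_0)\to\ldots$. Then
$\Psi(\Lambda)\cong\Lambda$, so the non-trivial divisible group
$\Gamma=\Sigma(\Lambda)$ is isomorphic to $\Sigma(\Gamma^{<0})$.

By theorem \ref{series}(1), the ordered additive group of $\A(\R,\Gamma)$ is
isomorphic to the lexicographic product
$\Sigma(\Gamma^{<0})\times\R\times\mm$. On the other hand, by theorem
\ref{series}(2) the map
$$(\gamma,r,f)\mapsto x^{-\gamma}\,2^r\,e(f)$$
is an isomorphism from the lexicographic product $\Gamma\times\R\times\mm$ to
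the ordered group of positive elements of $\A(\R,\Gamma)$. \qed

\section{Scalar multiplications and rational functions}\label{rational}

We can now prove theorem \ref{main}. Taking $F=\R$, $\Gamma=\Z$ and $L=\R(x)$
in theorem \ref{series}(1), we obtain an additive isomorphism
$$\psi\colon\R(x)\to\R[x,x^{-1}]$$
which preserves leading terms, and hence order. The functions
$(1-ax)^{-1}$, $a\neq0$, have distinct poles and so are linearly independent
over $\R$, even modulo $\R[x]$. Therefore $\R(x)$ has dimension $\cc$, and part
(1) is proved.

For part (2), let $\OO=\{f\in\R(x) : v(f)\geqslant0\}$, so that
$\psi(\OO)=\R[x]$. For $Y\subset\R\setminus\{0\}$ consider the real subspace
$$W_Y=\R[x]+\sum_{a\in Y}\R\,(1-ax)^{-1}\subset\OO .$$
Its dimension is $\aleph_0+|Y|$, and distinct sets $Y$ give distinct
subspaces. By lemma \ref{chain}, the rational subspace
$\psi(W_Y)\subset\R[x]$ has a valuation basis. Its leading terms span $\R[x]$,
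so by lemma \ref{iso} the ordered group $W_Y$ is isomorphic to $\R[x]$.
Transporting the scalar multiplication of $W_Y$ to $\R[x]$ realizes every
dimension from $\aleph_0$ to $\cc$.

It remains to count. Fix $Y$, and let $\beta\colon W_Y\to W_{Y'}$ be an
isomorphism of ordered real vector spaces. By (2.1), $\beta$ induces an
order-preserving bijection of the set of values $\N$, so $v(\beta f)=v(f)$
for all $f$. Each $f\in W_Y$ is congruent to a polynomial modulo any power
of $x$. It follows that $\beta$, and with it $Y'$, is determined by the sequence
$\beta(1),\beta(x),\beta(x^2),\ldots$ in $\OO$. There are only
$\cc^{\aleph_0}=\cc$ such sequences. Thus each of the $2^\cc$ spaces $W_Y$ is
isomorphic to at most $\cc$ of them, and they represent $2^\cc$ isomorphism
classes. There can be no more conjugacy classes than this, because there
are only $2^\cc$ maps $\R\times\R[x]\to\R[x]$. \qed

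\section{Scalar multiplications and Hahn sums}\label{hahn}

This section is devoted to theorem \ref{sums}. Throughout,
$G=\Sigma(\Lambda)$, and its pointwise scalar multiplication is called
{\it standard}.

\subsection{Sufficiency}

Suppose that $\Lambda$ has no infinite strictly increasing sequence, so that
each of its non-empty subsets has a largest element. Given a scalar
multiplication $*$ on $G$, define
$$\alpha(f)=\sum_\lambda f(\lambda)*e_\lambda .$$
Then $\alpha$ is additive and $\alpha(rf)=r*\alpha(f)$. By lemma
\ref{sandwich}(3) it preserves leading terms, so it is injective and
order-preserving. If it were not onto, we could choose $f$ outside its image
with $v(f)$ as large as possible. But $f-\alpha(f)$ would also lie outside
the image, and would have larger value. Hence $\alpha$ conjugates the
standard multiplication to $*$.

\subsection{Necessity}

Suppose that $\lambda_0<\lambda_1<\ldots$ in $\Lambda$. Write $G=H\oplus H'$,
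where $H$ consists of the functions supported on the $\lambda_n$, and $H'$ of
those which vanish at every $\lambda_n$. Let $\varphi\colon\OO\to H$ be the map
$\psi$ of \S\ref{rational} followed by $ax^n\mapsto ae_{\lambda_n}$. Define
$$r*(\varphi(f)+h')=\varphi(rf)+rh'\qquad(f\in\OO,\ h'\in H').$$
For $r\neq0$ this multiplies leading terms by $r$ in each summand, and hence in
$G$. So $*$ is a scalar multiplication. With respect to it, $H$ has dimension
$\cc$ and the projection $G\to H$ is linear.

If $U$ is a subgroup of $G$, say that $u\in U$ is {\it nearest} to $g\in G$
when $v(g-u)\geqslant v(g-u')$ for all $u'\in U$. By (2.1), the following
property of a scalar multiplication is invariant under conjugacy.

\medskip
\noindent (N) Every countable subset of $G$ lies in a real subspace $U$ of
countable dimension which contains a point nearest to each element of $G$.
\medskip

The standard multiplication satisfies (N). Indeed, a countable subset of $G$
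is supported in a countable set $\Lambda'\subset\Lambda$. Take for $U$ all
functions supported in $\Lambda'$. The part of $g$ supported in $\Lambda'$ is
then nearest to $g$.

Suppose that $*$ satisfies (N), and take such a $U$ containing all the
$\varphi(x^n)$. Then $U$ contains $\varphi(\R[x])$. Let $f\in\OO$ and let $u\in U$
be nearest to $\varphi(f)$. Comparing $u$ with the images of the Taylor
polynomials of $f$, we find that $v(\varphi(f)-u)>\lambda_n$ for every $n$.
Thus the projection of $u$ to $H$ is $\varphi(f)$. So $U$ maps linearly onto
$H$, which is impossible by dimension. Therefore $*$ is not conjugate to the
standard multiplication, and theorem \ref{sums} is proved. \qed

\section{Lattices of functions}\label{functions}

The two examples required for theorem \ref{lattices} use only lemma
\ref{sandwich}. Let $P=\R\oplus\R\eps$ be the lexicographic plane, with $\eps$ a
positive infinitesimal. Every additive map $\theta\colon\R\to\R$ defines an
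automorphism
$$\sigma_\theta(r+s\eps)=r+(s+\theta(r))\eps$$
of the ordered group $P$. For a set $X$ we give $P^X$ the pointwise
operations and order. We write $C$ for the subspace of finitely supported
functions and $\delta_p$ for the characteristic function of $p\in X$.

\subsection{Countable dimension}

Let $X=\N$, and choose a sequence $a=(a_n)$ of algebraically independent real
numbers tending to $+\infty$. Identifying elements of $P$ with constant
sequences, put
$$V=C+\R\,1+\R\,a,\qquad V'=C+\R\,1+\R\,(a+\eps).$$
These are real subspaces of $P^\N$ of countable dimension. Each element $f$ of
either one is eventually of constant sign, so $f\vee0$ is congruent to $f$ or
to $0$ modulo $C$. Hence both are vector lattices.

Extend $\{a_n\}$ to a transcendence basis of $\R$ over $\Q$, and let $d_n$ be the
derivation $\partial/\partial a_n$ of $\R$. A real number is algebraic over
finitely many elements of the basis, so it is killed by all but finitely
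many $d_n$. Let $\sigma$ be the $\ell$-automorphism of $P^\N$ which acts as
$\sigma_{d_n}$ in the $n$th coordinate. Then $\sigma(C)=C$, and for fixed
$r,s\in\R$ and all large $n$,
$$\sigma_{d_n}(r+sa_n)=r+s(a_n+\eps).$$
Thus $\sigma(V)=V'$, and the two are isomorphic $\ell$-groups.

Let $K_m\subset V$ be the kernel of evaluation at $m$. We claim that the
kernel of any surjective homomorphism of vector lattices $h\colon V\to P$ is
$C$ or one of the $K_m$. All these subspaces have codimension two, so it is
enough to show that the kernel contains one of them. If $h(\delta_m)=0$ for
all $m$, then $h(C)=0$, because $0\leqslant\eps\delta_m\leqslant\delta_m$.
Otherwise $h(\delta_m)>0$ for some $m$. For $f\in K_m$ we have
$|f|\wedge\delta_m=0$, and since $P$ is totally ordered, $h(f)=0$. This proves
the claim.

Any two elements of $V$ take real values at all large $m$. By the claim, they
are linearly dependent modulo all but finitely many kernels of surjective
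homomorphisms $V\to P$. In $V'$, however, the elements $1$ and $a+\eps$ are
linearly independent modulo the kernel of each evaluation, and these
kernels are distinct. So $V$ and $V'$ are not isomorphic as vector lattices.
This proves theorem \ref{lattices}(1). \qed

\subsection{Joins}

Choose an additive map $\theta\colon\R\to\R$ with $\theta(1)=0$ and
$\theta(\sqrt2)=1$, and write $\sigma=\sigma_\theta$. Let $X=I\times J$, where
$I$ is countably infinite and $J$ is uncountable. Denote by $\chi_i$ the
characteristic function of the row $\{i\}\times J$, and by $\chi^j$ that of
the column $I\times\{j\}$. Let $G\subset P^X$ be the group of all finite sums
$$g=c+\sum_ir_i\,\chi_i+\sum_j\sigma(s_j)\,\chi^j
\qquad(c\in C,\ r_i,s_j\in\R).$$
Such a function takes the value $r_i$ at all but finitely many points of the
$i$th row, and the value $\sigma(s_j)$ at all but finitely many points of the
$j$th column. The rows and columns with non-zero coefficients overlap in a
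finite set, so $g\vee0$ differs from
$\sum r_i^+\chi_i+\sum\sigma(s_j^+)\chi^j$ by an element of $C$. Hence $G$ is
an $\ell$-group, and $g\mapsto r_i$, $g\mapsto s_j$ are $\ell$-homomorphisms.

Let $A$ be defined by the vanishing of all the $s_j$, and $B$ by the vanishing
of all the $r_i$. These are convex $\ell$-subgroups with $A+B=G$. The group $A$
is a vector sublattice of $P^X$, and $B$ is the image under $\sigma$ of the
vector sublattice $C+\sum_j\R\chi^j$. So both admit scalar multiplications.

Suppose that $*$ is a scalar multiplication on $G$. For $p\in X$, lemma
\ref{sandwich}(1) shows that
$$(\sqrt2*\delta_p)(p)=\sqrt2+b(p)\,\eps$$
for some real number $b(p)$. By lemma \ref{sandwich}(2), the kernel of
evaluation at $p$ is a subspace. Therefore
$(\sqrt2*g)(p)=\sqrt2+b(p)\eps$ for every $g\in G$ with $g(p)=1$.

First take $g=\chi_i$. Like every element of $G$, the function $\sqrt2*\chi_i$
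is real at all but finitely many points of the $i$th row. So $b$ vanishes at
all but finitely many points of each row, and the set $\{p : b(p)\neq0\}$ is
countable.

Next take $g=\chi^j$, which lies in $G$ because $\sigma(1)=1$. At all but
finitely many points of the $j$th column, $\sqrt2*\chi^j$ takes its value in
$\sigma(\R)$, and at such points $b(p)=\theta(\sqrt2)=1$. So the set
$\{p : b(p)\neq0\}$ meets each of the uncountably many columns. This
contradiction proves theorem \ref{lattices}(2). \qed

\begin{rem}
{\rm In contrast with (A), question (B) has no totally ordered
counterexample. Suppose that an ordered group $G$ is a union of convex
subgroups which admit scalar multiplications. Choose a well-ordered cofinal
chain $(G_\alpha)$ of them, and a scalar multiplication on each $G_\alpha$. By
lemma \ref{sandwich}(2), $\sum_{\beta<\alpha}G_\beta$ is a subspace of
$G_\alpha$; let $H_\alpha$ be a complementary subspace. Then
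$G=\bigoplus H_\alpha$, and an element has the sign of its last non-zero
component. The direct sum of the scalar multiplications of the $H_\alpha$ is
therefore a scalar multiplication on $G$.}
\end{rem}

\end{document}
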